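\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newcommand{\wt}{\widetilde}
\newcommand{\sg}{\sigma}
\newcommand{\kp}{\kappa}
\newcommand{\ld}{\lambda}
\newcommand{\gm}{\gamma}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Resolution of an elliptic isomonodromic scheme]
{On the resolution of the Nijhoff--Delice elliptic isomonodromic scheme in arbitrary rank and order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nijhoff and Delice proposed elliptic discrete isomonodromic deformation problems of rank $N$ and order $m$, and left their resolution open for $N\geq2$. We solve the compatibility conditions for all such $N$ and all $m$. For generic data there are exactly $\binom{Nm+N-1}{N}$ branches. They commute, and are integrated by one determinant formula, from which we obtain exact quadratic degree growth. For $N=2$, $m=1$, where linearisable equations were expected, the non-trivial branches are a case of Sakai's elliptic Painlev\'e equation. For factorised coefficients we derive a closed birational system in every rank and every order $m\geq2$.
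\end{abstract}

\maketitle

\section{Introduction}

The sixth Painlev\'e equation was found as the condition for a linear equation to keep its monodromy, \cite{Fuchs}, and so were its extensions to more singularities and higher rank, \cite{Garnier,Schles}. Difference analogues came much later, cf. \cite{PNGR,JS}, and Sakai's classification, \cite{Sakai}, placed an equation with elliptic coefficients above all the others. Lax pairs for that equation were given in \cite{Yam1,Rains1,NTY}, which raised the question of the elliptic counterparts of the Garnier and Schlesinger systems.

The general mechanism is known. Borodin, \cite{Bor}, constructed commuting isomonodromy transformations of rational difference systems which move the zeros of the determinant, and Arinkin and Borodin, \cite{AB}, attached determinantal tau functions to such modifications. Krichever, \cite[\S5]{Krich}, established the existence and uniqueness of the corresponding transformations on the torus, and Rains, \cite{Rains2}, has developed the geometry of the moduli spaces. Explicit elliptic Garnier systems are due to Ormerod and Rains, \cite{OR}, and to Yamada, \cite{Yam2}. Both concern linear problems of rank two with a reflection symmetry.

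Nijhoff and Delice, \cite{ND}, proposed a scheme without that symmetry, of arbitrary rank $N$ and order $m$, by de-autonomising the lattice Lax pairs of \cite{DNY}. They separated the compatibility condition into relations between certain positions $\xi_j$ and coefficient matrices, and treated the scalar case for $m\leq2$. For $N=2$ they assumed one coefficient matrix to have rank one, and were led to expect that the first order scheme is linearisable. The elimination of the coefficients in higher order and rank was left open, as was the question whether the outcome is of Painlev\'e type.

In the present paper we address these problems. Section 2 shows that the rank one assumption can hold for only finitely many steps, so that it has to be dropped. In section 3 we find all solutions of the compatibility condition for generic data, and express the positions after any number of steps as the zeros of a determinant built from the initial data (Theorem 1). The existence part of that theorem adapts the constructions of \cite{Bor,Krich,AB}. We then determine exact degrees (Theorem 2): on the branch labelled by $k\in\Z^{Nm}_{\geq0}$ the degree after $n$ steps, $m\mid n$, is
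\[ \tfrac12n^2\Big(\sum_a k_a^2-\frac Nm\Big). \]
For $N=2$, $m=1$ we identify the equation with a case of Sakai's (Theorem 3). In section 4 we eliminate the coefficients under the factorised Ansatz suggested in \cite{ND}, which for $N=2$ is no restriction (Theorem 4). To our knowledge the list of branches, the degree formula and these two identifications are new.

\section{Elliptic Lax pairs and the rank one assumption}

Let $\Lambda$ be the period lattice of the Weierstrass function $\sg$, let $\doteq$ denote congruence modulo $\Lambda$, and put $\Phi_\kp(x)=\sg(\kp+x)/(\sg(\kp)\sg(x))$. Throughout, $N\geq2$, $M=Nm$, and the increment $\tau$ has infinite order in $\C/\Lambda$. For a tuple $x$ we write
\[ |x|=\sum_jx_j,\qquad P_x(\ld)=\prod_j\sg(\ld-x_j). \]
A tilde denotes the shift $n\mapsto n+1$ of the discrete time. The scheme of \cite{ND} is the pair $\chi(\kp+\tau)=T(\kp)\chi(\kp)$, $\wt\chi(\kp)=L(\kp)\chi(\kp)$, with $N\times N$ matrices
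\begin{align}
L_{ij}&=H_{ij}\,\sg(\kp)\,\Phi_\kp(\wt\xi_i-\xi_j-\alpha),\label{eq:L}\\
T_{ij}&=\sum_{l_1,\dots,l_{m-1}}S_{ij}^{(l_1,\dots,l_{m-1})}\prod_{\nu=1}^m\sg(\kp-\kp_\nu)\,
\Phi_{\kp-\kp_\nu}\big(\xi^{(\nu-1)}_{l_{\nu-1}}-\xi^{(\nu)}_{l_\nu}-\gm_\nu\big).\label{eq:T}
\end{align}
Here $\xi^{(0)}_{l_0}=\xi_i$, $\xi^{(m)}_{l_m}=\xi_j$, and $H$, $S$ do not depend on $\kp$. The relations studied in \cite{ND} are the components of the compatibility condition
\begin{equation}\label{eq:compat}
\wt T(\kp)L(\kp)=L(\kp+\tau)T(\kp).
\end{equation}

It is convenient to describe these matrices by their multipliers. A meromorphic function has \emph{type} $(d,s)$ if it transforms under $\Lambda$ like $\sg(\kp)^{d-1}\sg(\kp-s)$, and $\Theta_d(s)$ is the space of entire functions of that type (see Appendix A). A matrix has type $(d,s;\xi',\xi)$ if its $(i,j)$ entry has type $(d,s-\xi'_i+\xi_j)$.

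Once the constant denominators are absorbed in $H$, \eqref{eq:L} is the general entire matrix of type $(1,\alpha;\wt\xi,\xi)$. Likewise, for generic intermediate variables, \eqref{eq:T} is the general entire matrix of type $(m,\gm;\xi,\xi)$, where $\gm=\sum_\nu(\gm_\nu+\kp_\nu)$. Indeed, suppose that the products of the first $\nu-1$ factors span their space $\Theta_{\nu-1}$. On appending the next factor, two values of $l_{\nu-1}$ give the functions in $\Theta_\nu$ vanishing at one or the other of two generic points, and these two hyperplanes span $\Theta_\nu$.

Accordingly, a \emph{datum} is a pair $(\xi,T)$ with pairwise incongruent $\xi_j$ and with $T$ entire of type $(m,\gm;\xi,\xi)$, $\det T\not\equiv0$. For fixed $\gm$ the data form a connected manifold $\cD$ of dimension $N+N^2m$. \emph{Generic} means outside a countable union of locally closed analytic subsets of positive codimension. A \emph{step} is a solution of \eqref{eq:compat} in which $L$ is entire of type $(1,\alpha;\wt\xi,\xi)$, $\det L\not\equiv0$, and $\wt T$ is entire. Then $\wt T$ has type $(m,\gm-\tau;\wt\xi,\wt\xi)$.

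A matrix is \emph{regular} at a point if it is holomorphic and invertible there. Steps are counted up to \emph{gauge}, that is, up to left multiplication of $L$ by an everywhere regular matrix of type $(0,0;\,\cdot\,,\wt\xi)$. For incongruent $\wt\xi_i$ such a matrix only rescales rows, permutes the $\wt\xi_i$ and changes them by periods.

Suppose that $R$ and $R(\kp+\tau)T(\kp)R(\kp)^{-1}$ are entire. Taking determinants, we see that $o(p)=\ord_p\det R$ obeys
\begin{equation}\label{eq:ord}
o(p)\leq o(p+\tau)+\ord_p\det T .
\end{equation}

\begin{proposition}
Let $L_0,L_1,\dots$ be consecutive steps starting from any datum. Then $\sum_n\operatorname{corank}L_n(p)\leq Nm$ for each point $p$. In particular $H=L(0)$ has rank one for at most $Nm/(N-1)$ values of $n$.
\end{proposition}

\begin{proof}
Apply \eqref{eq:ord} to $R=L_{n-1}\cdots L_0$ at $p,p+\tau,p+2\tau,\dots$ and add. These points are pairwise incongruent, $\det R$ has finitely many zeros modulo $\Lambda$, and $\det T$ has $Nm$. Hence $o(p)\leq Nm$. The corank of each factor is at most the order of its determinant.
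\end{proof}

Thus the points at which $L$ degenerates have to move with $n$.

\medskip\noindent{\bf Remark:} Every step is isomonodromic, in the manner of \cite{Krich,Rains1}. Let $\chi$ be a meromorphic fundamental solution and $\omega\in\Lambda$. With $\rho$ as in Appendix A and $B=\diag(e^{\rho(\omega)\xi_j})$, we have $T(\kp+\omega)=a(\kp)BTB^{-1}$ and $L(\kp+\omega)=b(\kp)\wt BLB^{-1}$, where $a$, $b$ are exponentials of linear functions. Choose a Gaussian $g$ with $g(\kp+\tau)=a(\kp)g(\kp)$. The connection matrix $g(\kp)^{-1}\chi(\kp)^{-1}B^{-1}\chi(\kp+\omega)$ is $\tau$-periodic, and it is unchanged under $\chi\mapsto L\chi$, $g\mapsto bg$, $B\mapsto\wt B$.

\section{Resolution of the isomonodromic deformation scheme}

\subsection{General scheme}

Call a datum \emph{non-resonant} if $\det T$ has simple zeros $z_1,\dots,z_M$ whose orbits $O_a=z_a+\tau\Z+\Lambda$ are disjoint. Define $T^{[n]}$ for all $n\in\Z$ by
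\[ T^{[0]}=1,\qquad T^{[n+1]}(\kp)=T(\kp+n\tau)T^{[n]}(\kp), \]
so that $T^{[n+n']}(\kp)=T^{[n]}(\kp+n'\tau)T^{[n']}(\kp)$.

Let $k\in\Z^M$ with $|k|=Nd$, $d\in\Z_{\geq0}$. A \emph{$k$-shift} of a non-resonant datum is a matrix $R$ of some type $(d,\beta;\xi',\xi)$ such that $R$ is regular off the orbits and $G_a=R\,(T^{[k_a]})^{-1}$ is regular on $O_a$ for each $a$. A change of $\beta$ only translates $\xi'$. The matrix $T'=R(\kp+\tau)TR^{-1}$ satisfies
\[ T'(\kp)=G_a(\kp+\tau)\,T(\kp+k_a\tau)\,G_a(\kp)^{-1}. \]
It is therefore entire, and its determinant has the simple zeros $z_a-k_a\tau$. Furthermore, for any matrix $R'$,
\begin{equation}\label{eq:comp}
R'R\,(T^{[k_a+l_a]})^{-1}=R'\,(T'^{[l_a]})^{-1}\,G_a(\kp+l_a\tau).
\end{equation}
Hence $R'$ is an $l$-shift of $T'$ exactly when $R'R$ is a $(k+l)$-shift of $T$. The matrix $T$ itself is a shift for $k=\mathbf 1=(1,\dots,1)$, with $\xi'=\xi$ and $T'(\kp)=T(\kp+\tau)$.

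To construct shifts, let the column $v_a$ and the row $w_a$ span the right and left kernels of $T(z_a)$. We form two lists of points with vectors attached:
\begin{align*}
p&=z_a-j\tau,& v_p&=T(z_a-j\tau)^{-1}\cdots T(z_a-\tau)^{-1}v_a, && 0\leq j<k_a,\\
q&=z_a+j\tau,& w_q&=w_aT(z_a+\tau)^{-1}\cdots T(z_a+(j-1)\tau)^{-1}, && 1\leq j\leq-k_a,
\end{align*}
empty products being $1$. Choose incongruent points $u_1,\dots,u_d$ off the orbits and put $\beta=|u|$. Add each $u_i$ to the second list $N$ times, with the $N$ unit rows as its vectors. The two lists now have the same length, and we set
\begin{equation}\label{eq:Delta}
\Delta_k(\ld)=P_\xi(\ld)\,\det\Big(\sum_{j=1}^Nw_{q,j}\,\Phi_{p-q}(\ld-\xi_j)\,v_{p,j}\Big)_{q,p}.
\end{equation}
The residue of the matrix at $\ld=\xi_j$ has rank at most one, so that
\begin{equation}\label{eq:sum}
\Delta_k\in\Theta_N\Big(|\xi|+\sum q-\sum p\Big).
\end{equation}

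\begin{theorem}
For a generic datum the following hold.
\begin{enumerate}
\item[(i)] For each $k$ as above there is a $k$-shift with $\beta=|u|$, unique up to gauge. The zeros of $\Delta_k$ are simple and are the new positions $\xi'_i$.
\item[(ii)] The steps are exactly the $k$-shifts with $\beta=\alpha$, all $k_a\geq0$ and $|k|=N$. Thus \eqref{eq:compat} has exactly $\binom{Nm+N-1}{N}$ branches of solutions.
\item[(iii)] The branches can be applied indefinitely, and they commute up to gauge. After $n$ steps whose labels add up to $k$, the positions are the zeros of $\Delta_k(\ld-n\alpha+|u|)$.
\end{enumerate}
\end{theorem}

\begin{proof}
A generic datum is non-resonant by the Lemma of Appendix B.

(i) Consider locally defined rows $\ell(\kp)$ with $\ell_j$ of type $(d,\beta-\ld+\xi_j)$, such that $\ell$ is holomorphic off the orbits and $\ell\,(T^{[k_a]})^{-1}$ is holomorphic on $O_a$. They form a vector bundle $\cV_k(\ld)$ on $\C/\Lambda$, of rank $N$ and degree $Nd-|k|=0$. It is the twist of $\cV_k=\cV_k(0)$ by a line bundle of degree zero. The $i$-th row of a $k$-shift is a section of $\cV_k(\xi_i')$, and a $k$-shift is the same thing as an isomorphism from a sum of line bundles of degree zero onto $\cV_k$. By the same Lemma, $\cV_k$ is generically such a sum, with pairwise non-isomorphic summands. This gives existence and uniqueness, and shows that $\cV_k(\ld)$ has a non-zero section exactly at the $N$ points $\ld\doteq\xi'_i$.

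At any point at most one factor of $T^{[k_a]}$ fails to be regular. So the conditions on $\ell$ say that $\ell(p)v_p=0$, and that the only poles of $\ell$ are simple ones at the points $q=z_a+j\tau$ of the list, with residues proportional to $w_q$. If $\ld$ is not congruent to any $\xi_j$, a row with these poles has a unique expression
\begin{equation}\label{eq:row}
\ell_j(\kp)=P_u(\kp)\sum_qc_q\,w_{q,j}\,\Phi_{\kp-q}(\ld-\xi_j),
\end{equation}
and the equations $\ell(p)v_p=0$ have the matrix appearing in \eqref{eq:Delta}.

Near $\ld=\xi_j$ we introduce a further unknown $c_0$, with the equation $(\ld-\xi_j)c_0=\sum_qc_qw_{q,j}$, and write the $j$-th sum in \eqref{eq:row} as
\[ c_0+\sum_qc_qw_{q,j}\Big(\Phi_{\kp-q}(\ld-\xi_j)-\frac1{\ld-\xi_j}\Big). \]
At $\ld=\xi_j$ the bracket becomes $\zeta(\kp-q)$, and we obtain the general elliptic function with the permitted poles. The enlarged system is holomorphic in $\ld$, and its determinant is $\pm(\ld-\xi_j)$ times the former one. Hence, for every $\ld$,
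\begin{equation}\label{eq:crit}
\Delta_k(\ld)=0\iff\cV_k(\ld)\ \text{has a non-zero section}.
\end{equation}
So $\Delta_k$ vanishes exactly at the $N$ points $\xi_i'$, and simply, by \eqref{eq:sum}.

(ii) A shift with $k_a\geq0$ and $|k|=N$ is entire, and so is a step. Conversely, let $L$ be a step and apply \eqref{eq:ord} with $R=L$. The function $o$ vanishes off the orbits and at $z_a+j\tau$ for $j>0$. It is at most $1$ at $z_a$, and does not increase along $z_a,z_a-\tau,\dots$. So $\det L$ has simple zeros at the points $z_a-j\tau$, $0\leq j<k_a$, for some $k$ with $|k|=N$, and $\det\wt T$ vanishes only at the points $z_a-k_a\tau$. Iterating \eqref{eq:compat} gives
\[ L(\kp)\,T^{[k_a]}(\kp)^{-1}=\wt T^{[k_a]}(\kp)^{-1}L(\kp+k_a\tau). \]
At the zeros of $\det L$ in $O_a$ both factors on the right are regular. Elsewhere on $O_a$ both factors on the left are regular. Thus $L$ is a $k$-shift. Different $k$ give different zeros of $\det L$.

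(iii) This follows from (i) and \eqref{eq:comp}, since the argument for (ii) used only non-resonance, which shifts preserve.
\end{proof}

For a single step the result is particularly simple. The $\wt\xi_i$ are the roots of the $N\times N$ determinant
\[ \det\big(\sg(p+\ld-\xi_j-\alpha)\,v_{p,j}\big)_{j,p}=0. \]
If $(h_{i1},\dots,h_{iN})$ spans the left kernel of this matrix at $\ld=\wt\xi_i$, then $L_{ij}=h_{ij}\,\sg(\kp+\wt\xi_i-\xi_j-\alpha)$, and $\wt T$ is given by \eqref{eq:compat}.

\subsection{Growth of degrees}

Quadratic growth of degrees is a familiar feature of discrete Painlev\'e equations. To measure degrees here, we replace the initial matrix $T$ by $T\,Y^{-1}$, where $Y=\diag(y_1,\dots,y_N)$. This changes neither $\xi$ nor the $z_a$. The $y_j$ play the part of exponentiated momenta, as in the Lax matrix of the Ruijsenaars model. By \eqref{eq:sum} the new positions, taken as a set, are a point of a fixed projective space $\PP\Theta_N\cong\PP^{N-1}$.

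\begin{theorem}
For a generic datum and $|k|=0$, the positions after a $k$-shift are given by a rational map $\PP^{N-1}\dashrightarrow\PP^{N-1}$ in $y$ whose components, in lowest terms, have degree exactly $\frac12\sum_ak_a^2$. Consequently the degree after $n$ steps on a branch $k$, where $m\mid n$, is
\begin{equation}\label{eq:deg}
\tfrac12n^2\Big(\sum_ak_a^2-\frac Nm\Big).
\end{equation}
The coefficient of $n^2$ is positive, except on the branch $k=\mathbf1$ for $m=1$.
\end{theorem}

\begin{proof}
The substitution replaces $T^{-1}$ by $YT^{-1}$ and $v_a$ by $Yv_a$, and it keeps $w_a$. Thus $v_p$ is homogeneous in $y$ of degree $j+1$ for $p=z_a-j\tau$, and $w_q$ is homogeneous of degree $j-1$ for $q=z_a+j\tau$. It follows that $\Delta_k(\ld;y)$ is a homogeneous polynomial in $y$ of degree $\sum_ak_a(k_a+1)/2$, which equals $\frac12\sum_ak_a^2$ when $|k|=0$. We must show that its components have no common factor, that is, that $\Delta_k(\,\cdot\,;y)$ does not vanish identically for all $y$ in a hypersurface.

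First take for $y$ the $l$-th unit vector. Then each $v_p$ has only an $l$-th component. The numbers $v_{p,l}$ and $w_{q,l}$ are products of $v_{a,l}$ or $w_{a,l}$ with values of $(T^{-1})_{ll}$ on $O_a$. They are non-zero, because by the Lemma of Appendix B the $(l,l)$ cofactor of $T$ has no zero on the orbits, and at $z_a$ this cofactor is a multiple of $v_{a,l}w_{a,l}$. So $\Delta_k$ is a non-zero multiple of $P_\xi(\ld)\det(\Phi_{\ld-\xi_l}(p-q))$, which is not identically zero by the Frobenius formula \eqref{eq:frob}. Each coordinate hyperplane contains a unit vector, so no $y_j$ is a common factor.

Any other common factor would vanish on a hypersurface of $(\C^*)^N$. There $\cV_k(\ld)$ would have a section for every $\ld$, by \eqref{eq:crit}, so $\cV_k$ would not be semistable. By the same Lemma this happens only in codimension at least two among non-resonant data. The map $\cD\times(\C^*)^N\to\cD$, $(T,y)\mapsto TY^{-1}$, is a submersion. Hence for generic $T$ it also happens only in codimension at least two in $(\C^*)^N$, and there is no common factor.

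Finally, the shift $\mathbf1$ only translates the positions. So $n$ steps on the branch $k$ have the degree of the shift $nk-(n/m)\mathbf1$, which is \eqref{eq:deg}. It vanishes only if $k=\mathbf1/m$.
\end{proof}

The first paragraph of the proof also bounds the degree by $\sum_ank_a(nk_a+1)/2$ when $m\nmid n$.

\subsection{Example: first order scheme in rank two}

Let $N=2$, $m=1$. There are three branches. On the branch $(1,1)$ we have $L=T$ and $\wt\xi_j=\xi_j+\alpha-\gm$, which is linear. The branches $(2,0)$ and $(0,2)$ differ by the labelling of the zeros, so we consider the former. Up to a common translation of the positions, $n$ such steps amount to the shift $(n,-n)$.

Write $z_1=\gm+c_0$, $z_2=\gm-c_0$. After the shift $(n,-n)$ the zeros are $\gm\pm c_n$, where $c_n=c_0-n\tau$. Choose representatives of the two positions whose sum is exactly the one in \eqref{eq:sum}, and let $2x_n$ be their difference. Then $\wp(x_n)$ is well defined. We abbreviate $\sg(a\pm b)=\sg(a+b)\sg(a-b)$.

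We use Sakai's equation in the form given by Noumi, Tsujimoto and Yamada, \cite[Theorem 1 and Lemma 2]{NTY}. In additive notation, with each dependent variable uniformised by an even elliptic function, their two equations are the cases of even and odd $n$ of
\begin{equation}\label{eq:sakai}
\frac{\sg(x_n+a_n\pm x_{n+1})\,\sg(x_n+a_{n-1}\pm x_{n-1})}
{\sg(x_n-a_n\pm x_{n+1})\,\sg(x_n-a_{n-1}\pm x_{n-1})}
=\prod_{i=1}^8\frac{\sg(x_n+b^i_n)}{\sg(x_n-b^i_n)},
\end{equation}
where
\begin{equation}\label{eq:par}
a_n-a_{n-1}=\tfrac12\delta,\qquad b_n^i+b^i_{n+1}=a_n,\qquad\sum_ib_n^i=2(a_n+a_{n-1}).
\end{equation}
If $K_1,K_2,X_i,\delta$ are the additive forms of their parameters $\kp_1,\kp_2,\xi_i,q$, the dictionary is $a_{-1}=(K_2-K_1)/2$ and $b_0^i=K_2/2-X_i$. Their $f,g,\bar f,\bar g$ are M\"obius transforms of $\wp(x_{-1}),\dots,\wp(x_2)$.

\begin{theorem}
For a generic datum with $N=2$, $m=1$, the branch $(2,0)$ obeys
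\begin{equation}\label{eq:P}
\frac{\sg(x_n+c_n-\frac\tau2\pm x_{n+1})\,\sg(x_n+c_n+\frac\tau2\pm x_{n-1})}
{\sg(x_n-c_n+\frac\tau2\pm x_{n+1})\,\sg(x_n-c_n-\frac\tau2\pm x_{n-1})}
=\frac{\sg^2(2x_n+c_n)}{\sg^2(2x_n-c_n)},
\end{equation}
and every solution with generic $c_0,x_0,x_{-1}$ arises in this way. This is Sakai's equation \eqref{eq:sakai} with
\[ \delta=-2\tau,\qquad a_n=c_n-\tfrac12\tau,\qquad b^i_n=b^{i+4}_n=\tfrac12c_n+(-1)^n\omega_i\quad(i=1,\dots,4), \]
where $\omega_4=0$ and $\omega_1,\omega_2,\omega_3$ are the three half-periods, chosen with sum zero.
\end{theorem}

\begin{proof}
We work at time $n$ and drop the index. With suitable constants $S_{ij}$,
\[ T(\gm+t)=\begin{pmatrix}S_{11}\,\sg(t)&S_{12}\,\sg(t+2x)\\ S_{21}\,\sg(t-2x)&S_{22}\,\sg(t)\end{pmatrix},\qquad
S_{11}S_{22}\,\sg^2(c)=S_{12}S_{21}\,\sg(c\pm2x). \]
The first row at $t=c$ and the first column at $t=-c$ give
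\[ \frac{v_{1,1}}{v_{1,2}}=-\frac{S_{12}\,\sg(c+2x)}{S_{11}\,\sg(c)},\qquad
\frac{w_{2,1}}{w_{2,2}}=-\frac{S_{21}\,\sg(c+2x)}{S_{11}\,\sg(c)}. \]
The ratios for $v_2$ and $w_1$ follow on replacing $c$ by $-c$. The determinants $\Delta_+=\Delta_{(1,-1)}$ and $\Delta_-=\Delta_{(-1,1)}$ have size one, and
\[ \Delta_+(\xi_j)=P'_\xi(\xi_j)\,w_{2,j}v_{1,j},\qquad\Delta_-(\xi_j)=P'_\xi(\xi_j)\,w_{1,j}v_{2,j}. \]
Since $P_\xi'(\xi_1)=-P_\xi'(\xi_2)$, we find
\begin{equation}\label{eq:pm}
\frac{\Delta_+(\xi_1)}{\Delta_+(\xi_2)}=\frac{S_{22}}{S_{11}}\,\frac{\sg(2x+c)}{\sg(2x-c)},\qquad
\frac{\Delta_-(\xi_1)}{\Delta_-(\xi_2)}=\frac{S_{22}}{S_{11}}\,\frac{\sg(2x-c)}{\sg(2x+c)}.
\end{equation}
Translate so that $\xi=(x,-x)$. By Theorem 1 and \eqref{eq:sum},
\[ \Delta_+(\ld)\propto\sg(\ld+c-\tfrac\tau2\pm x_{n+1}),\qquad\Delta_-(\ld)\propto\sg(\ld-c-\tfrac\tau2\pm x_{n-1}). \]
Dividing the two relations \eqref{eq:pm} gives \eqref{eq:P}. Conversely, given $c_0,x_0,x_{-1}$, the second relation fixes $S_{22}/S_{11}$, and the determinant condition then fixes $S_{12}S_{21}/S_{11}^2$. This determines $T$ up to a constant factor and diagonal conjugation.

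The stated parameters satisfy \eqref{eq:par}. For either sign $\epsilon$, the functions $\prod_{i=1}^4\sg(t+\epsilon\omega_i)$ and $\sg(2t)$ lie in $\Theta_4(0)$ and have the same zeros, so they are proportional. Hence the right-hand sides of \eqref{eq:sakai} and \eqref{eq:P} agree.
\end{proof}

Formula \eqref{eq:deg} gives the degrees $n^2$ in this case. For $n=2$ this agrees with the degree $4$ of $\bar f$ in $g$ found in \cite[Lemma 2]{NTY}.

\section{Higher order factorised scheme}

Let $m=r+1\geq2$, and let the coefficients in \eqref{eq:T} be products of factors with one index each, as suggested for $N=m=2$ in \cite[\S4.3]{ND}. Write $C_\kp(y,x)=\big(\sg(\kp)\Phi_\kp(y_i-x_j)\big)_{i,j}$. After translating and renumbering the intermediate variables, we have
\begin{equation}\label{eq:fact}
T=D_m\,C_{\kp-t}(\xi^0-\mu,\xi^r)\,D_r\,C_{\kp-t_{r-1}}(\xi^r,\xi^{r-1})\cdots D_1\,C_{\kp-t_0}(\xi^1,\xi^0)\,D_0.
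\end{equation}
Here $\xi^0=\xi$, the $D_\nu$ are diagonal, and $\mu,t,t_\nu$ are scalars. In accordance with the Proposition we let one singular point move, $\wt t=t-\tau$. For $N\geq3$ the determinant of \eqref{eq:fact} has multiple zeros, so this case is not covered by section 3. Products of this kind occur in the autonomous Ruijsenaars chain of \cite{ZZ}, and refactorisations of matrix theta functions were studied in \cite{Odes}.

\subsection{The closed system}

We shall trade the $D_\nu$ for further $N$-tuples $\eta^0,\dots,\eta^r$, subject to
\begin{equation}\label{eq:con}
|\xi^0|-|\xi^r|-|\eta^0|+|\eta^r|=\tau.
\end{equation}
A tuple $x$ with prescribed sum is regarded as the point $P_x$ of $\PP\Theta_N(|x|)\cong\PP^{N-1}$. Put $A=|\xi^0|-|\xi^r|-N\mu$. The system consists of
\begin{subequations}\label{eq:sys}
\begin{equation}\label{eq:sysa}
\wt\xi^r=\xi^0-\mu,\quad\wt\eta^r=\eta^0-\mu,\quad|\wt\xi^\nu|=|\xi^\nu|+A,\quad|\wt\eta^\nu|=|\eta^\nu|+A-\tau,
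\end{equation}
together with the following equations for $\nu=0,\dots,r-1$:
\begin{align}
&\prod_{l=1}^N\frac{\sg(\eta^\nu_j-\xi^\nu_l)\,\sg(\eta^\nu_j-\wt\xi^{\nu+1}_l)}{\sg(\eta^\nu_j-\xi^{\nu+1}_l)\,\sg(\eta^\nu_j-\wt\xi^\nu_l)}
&&\text{is independent of }j,\label{eq:sysb}\\
&\prod_{l=1}^N\frac{\sg(\wt\xi^{\nu+1}_j-\eta^\nu_l)\,\sg(\wt\xi^{\nu+1}_j-\wt\eta^{\nu+1}_l)}{\sg(\wt\xi^{\nu+1}_j-\eta^{\nu+1}_l)\,\sg(\wt\xi^{\nu+1}_j-\wt\eta^\nu_l)}
&&\text{is independent of }j.\label{eq:sysc}
\end{align}
\end{subequations}
The conditions \eqref{eq:sysa} are consistent at $\nu=r$, and they preserve both $A$ and \eqref{eq:con}. Equations of the form \eqref{eq:sysb}, \eqref{eq:sysc} are the multi-component five-point equations which Bazhanov and Sergeev obtained from a spin model, \cite{BS}, cf. also \cite{Kels}. Their rapidities are absorbed here in the sums of the tuples. The system \eqref{eq:sys} is a reduction of those equations, made non-autonomous by the drift of $|\eta^\nu|$ relative to $|\xi^\nu|$.

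To write down its Lax pair, let $F(x)=\diag(F(x_j))$ for a function $F$ and a tuple $x$. Let $I_s(y,x)$ be the matrix taking the values of a function of $\Theta_N(s)$ at $x$ to its values at $y$. By \eqref{eq:lagr},
\begin{equation}\label{eq:I}
\sg(\kp)\,I_{|x|-\kp}(y,x)=P_x(y)\,C_\kp(y,x)\,P'_x(x)^{-1},\qquad I_s(z,y)I_s(y,x)=I_s(z,x).
\end{equation}
Set $t_\nu=t+|\xi^{\nu+1}|-|\eta^\nu|$, which is constant in time, and $s_\nu=|\xi^\nu|+t-\kp$. Define
\begin{align*}
K_\nu(y,x;w)&=-\frac{P_w}{P_x}(y)\;I_{|x|+t_\nu-\kp}(y,x)\;\frac{P_y}{P_w}(x),\\
M^\nu&=K_\nu(\xi^{\nu+1},\xi^\nu;\eta^\nu),\qquad L^\nu=\frac{P_{\wt\eta^\nu}}{P_{\eta^\nu}}(\wt\xi^\nu)\;I_{s_\nu}(\wt\xi^\nu,\xi^\nu),
\end{align*}
and
\begin{equation}\label{eq:lax}
T=\sg(\kp-t)\prod_{\nu=0}^{r-1}\sg(\kp-t_\nu)\;L^rM^{r-1}\cdots M^0,\qquad L=\sg(\kp-t)\,L^0.
\end{equation}
By \eqref{eq:I} and \eqref{eq:sysa}, $T$ has the form \eqref{eq:fact} and involves only unshifted variables. The matrix $L$ has type $(1,t;\wt\xi^0,\xi^0)$. Translating all the shifted tuples by $\alpha-t$ restores the constant $\alpha$ of section 2.

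\begin{theorem}
Let the sums of the tuples and the parameters be generic, subject to \eqref{eq:con}.
\begin{enumerate}
\item[(i)] The system \eqref{eq:sys} defines a birational map of $(\PP^{N-1})^{2m}$.
\item[(ii)] On a generic solution the matrices \eqref{eq:lax} satisfy \eqref{eq:compat}, once $T$ is multiplied by a suitable constant at each time.
\item[(iii)] Every generic matrix \eqref{eq:fact} is of the form \eqref{eq:lax}, up to a constant factor and diagonal conjugation. Up to gauge, the step in (ii) is the only one which moves the $N$ zeros of $\det C_{\kp-t}(\xi^0-\mu,\xi^r)$ by $-\tau$ and keeps the other zeros of $\det T$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Use the values at $\eta^\nu$ as homogeneous coordinates for $P_{\xi^{\nu+1}}$ and $P_{\wt\xi^\nu}$. Then \eqref{eq:sysb} replaces $\xi^{\nu+1}$ by $\wt\xi^\nu$ through a Cremona map $(X_j)\mapsto(c_j/X_j)$, in which the $c_j$ depend on $\xi^\nu,\wt\xi^{\nu+1},\eta^\nu$. We do this for $\nu=r-1,\dots,0$, starting from $\wt\xi^r=\xi^0-\mu$. We then use \eqref{eq:sysc} in the same way to replace $\eta^{\nu+1}$ by $\wt\eta^\nu$. Each of these $2r$ maps is birational.

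(ii) We apply the identity \eqref{eq:exch} with $w=\eta^\nu$ and $(s,s')=(s_\nu,s_{\nu+1})$. It can be used both for $(x,y)=(\xi^\nu,\xi^{\nu+1})$ and for $(x,y)=(\wt\xi^\nu,\wt\xi^{\nu+1})$, since $|y|-|x|$ is the same in the two cases. In both it reads
\[ K_\nu(y,x;\eta^\nu)=I_{s_{\nu+1}}(y,\eta^\nu)\,\frac{P_y}{P_x}(\eta^\nu)\,I_{s_\nu}(\eta^\nu,x). \]
Also, by definition, $K_\nu(y,x;\wt w)\,\frac{P_{\wt w}}{P_w}(x)=\frac{P_{\wt w}}{P_w}(y)\,K_\nu(y,x;w)$. With the composition rule in \eqref{eq:I} we obtain
\begin{align*}
\wt M^\nu L^\nu&=\frac{P_{\wt\eta^\nu}}{P_{\eta^\nu}}(\wt\xi^{\nu+1})\;I_{s_{\nu+1}}(\wt\xi^{\nu+1},\eta^\nu)\;\frac{P_{\wt\xi^{\nu+1}}}{P_{\wt\xi^\nu}}(\eta^\nu)\;I_{s_\nu}(\eta^\nu,\xi^\nu),\\
L^{\nu+1}M^\nu&=\frac{P_{\wt\eta^{\nu+1}}}{P_{\eta^{\nu+1}}}(\wt\xi^{\nu+1})\;I_{s_{\nu+1}}(\wt\xi^{\nu+1},\eta^\nu)\;\frac{P_{\xi^{\nu+1}}}{P_{\xi^\nu}}(\eta^\nu)\;I_{s_\nu}(\eta^\nu,\xi^\nu).
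\end{align*}
The inner diagonal factors are proportional by \eqref{eq:sysb}, and the outer ones by \eqref{eq:sysc}. Hence, with a factor independent of $\kp$,
\[ \wt L^r\wt M^{r-1}\cdots\wt M^0L^0\propto\wt L^rL^rM^{r-1}\cdots M^0. \]
By \eqref{eq:I} the matrices $L^\nu$ are invariant under a common translation of their tuples. So \eqref{eq:sysa} and $\wt t=t-\tau$ give $\wt L^r(\kp)=L^0(\kp+\tau)$. Restoring the scalar factors in \eqref{eq:lax} yields \eqref{eq:compat}.

(iii) The sums $|\eta^\nu|$ are fixed by $t$, the $t_\nu$ and \eqref{eq:con}. By \eqref{eq:I}, the matrices \eqref{eq:fact} and \eqref{eq:lax} agree in the stated sense provided that
\begin{gather*}
D_r\propto\frac{P_{\eta^{r-1}}}{P'_{\xi^r}}(\xi^r),\qquad
D_\nu\propto\frac{P_{\eta^{\nu-1}}P_{\xi^{\nu+1}}}{P_{\eta^\nu}P'_{\xi^\nu}}(\xi^\nu)\quad(0<\nu<r),\\
D_0D_m\propto\frac{P_{\xi^1}P_{\xi^r+\mu}}{P_{\eta^r+\mu}P'_{\xi^0}}(\xi^0).
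\end{gather*}
These conditions determine $\eta^{r-1},\dots,\eta^0$ and $\eta^r$ in turn, by interpolation.

The zeros of $\det T$ and $\det\wt T$ determine $o(p+\tau)-o(p)$, and hence the zeros of $\det L$. For a step of the stated kind these lie at $t$ and $t-A$, by \eqref{eq:frob}. At these two points $LT^{-1}=\wt T^{-1}L(\kp+\tau)$ is regular. So the quotient of two such matrices $L$ is regular everywhere, and is a gauge transformation.
\end{proof}

\subsection{Case $m=2$}

Here \eqref{eq:sysa} expresses $\xi^1,\eta^1$ through the previous values $\underline\xi,\underline\eta$ of $\xi=\xi^0$, $\eta=\eta^0$. The coupled system sought in \cite[\S4.3]{ND} thus takes the following form, in any rank. The two products
\[ \prod_{l=1}^N\frac{\sg(\eta_j-\xi_l)\,\sg(\eta_j-\xi_l+\mu)}{\sg(\eta_j-\wt\xi_l)\,\sg(\eta_j-\underline\xi_l+\mu)},\qquad
\prod_{l=1}^N\frac{\sg(\xi_j-\eta_l)\,\sg(\xi_j-\eta_l-\mu)}{\sg(\xi_j-\underline\eta_l)\,\sg(\xi_j-\wt\eta_l-\mu)} \]
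are independent of $j$, while $|\xi|$ and $|\eta|$ increase at each step by $A$ and $A-\tau$ respectively. The system is of second order in each of $\xi$ and $\eta$.

\subsection{Case $N=2$}

For $N=2$ and fixed $\gm$, the family \eqref{eq:fact} depends on $2m$ positions, $m$ points $t,t_\nu$, and $m+2$ essential entries of the $D_\nu$. This makes $4m+2=\dim\cD$ parameters. Its generic member is non-resonant, and the partial products of its factors, taken from the right, are shifts. By the uniqueness of shifts, $T$ determines the parameters up to discrete choices. The family is algebraic modulo periods, so it contains the generic datum. In rank two, therefore, \eqref{eq:sys} describes the unrestricted scheme of any order $m\geq2$ on a branch which moves two different zeros.

\section{Conclusions}

Without the rank one assumption, the scheme of \cite{ND} is a system of commuting isomonodromic flows in every rank and order. All of its branches have quadratic degree growth, apart from one linear branch at $m=1$, and Sakai's equation appears already at $N=2$, $m=1$. This bears out the expectation of \cite{ND} that the scheme contains elliptic systems of Painlev\'e, Garnier and Schlesinger type.

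Some restrictions should be kept in mind. The increment $\tau$ has infinite order, and the four theorems concern generic data. The exact formula \eqref{eq:deg} is proved when $m\mid n$. Theorem 3 gives Sakai's equation with special values of its eight parameters. For $N\geq3$ the product form \eqref{eq:sys} covers the factorised family, while general data are covered by the determinant \eqref{eq:Delta}. We do not know whether the latter also admit equations of product form.

\subsection*{Appendix A: Theta functions and interpolation identities}
\def\theequation{A.\arabic{equation}}
\setcounter{equation}{0}

For $\omega\in\Lambda$ one has $\sg(\kp+\omega)=\varepsilon(\omega)e^{\rho(\omega)(\kp+\omega/2)}\sg(\kp)$, with $\varepsilon=\pm1$ and $\rho$ additive. A function of type $(d,s)$ thus obeys
\[ f(\kp+\omega)=\varepsilon(\omega)^de^{\rho(\omega)(d\kp+d\omega/2-s)}f(\kp). \]
Types add under multiplication. For $d\geq1$ the space $\Theta_d(s)$ has dimension $d$, and its non-zero elements are the multiples of the $P_x$, where $x$ is a $d$-tuple with $|x|=s$. The formula of Frobenius, \cite{Frob}, reads
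\begin{equation}\label{eq:frob}
\det\big(\Phi_\kp(y_i-x_j)\big)=\frac{\sg(\kp+|y|-|x|)}{\sg(\kp)}\,\frac{\prod_{i<j}\sg(y_i-y_j)\,\sg(x_j-x_i)}{\prod_{i,j}\sg(y_i-x_j)}.
\end{equation}
If the $x_j$ are incongruent and $|x|-s\notin\Lambda$, comparison of residues gives, for $f\in\Theta_N(s)$,
\begin{equation}\label{eq:lagr}
\frac{f(\ld)}{P_x(\ld)}=\sum_{j=1}^N\Phi_{|x|-s}(\ld-x_j)\,\frac{f(x_j)}{P'_x(x_j)}.
\end{equation}
In section 4 we used the following identity. For $N$-tuples $x,y,w$ in general position, and generic $s,s'$ with $s+|y|=s'+|x|$,
\begin{equation}\label{eq:exch}
I_{s'}(y,w)\,\frac{P_y}{P_x}(w)\,I_s(w,x)=-\frac{P_w}{P_x}(y)\,I_{s+|y|-|w|}(y,x)\,\frac{P_y}{P_w}(x).
\end{equation}
To prove it, take $f\in\Theta_N(s)$, and let $g\in\Theta_N(s')$ be determined by $gP_x=fP_y$ at the points $w_j$. The left-hand side takes the values $f(x_j)$ to the values $g(y_i)$. The function $h=(gP_x-fP_y)/P_w$ lies in $\Theta_N(s+|y|-|w|)$. At the points $x_j$ we have $h=-fP_y/P_w$, and at the points $y_i$ we have $g=hP_w/P_x$. So the right-hand side does the same.

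\subsection*{Appendix B: Generic data}
\def\theequation{B.\arabic{equation}}
\setcounter{equation}{0}

We use the following standard consequences of Atiyah's classification of vector bundles on an elliptic curve, \cite{Atiyah}, and write $\hom$ for $\dim\operatorname{Hom}$. Indecomposable bundles are semistable, and those of given rank and degree form a family of dimension one. Let $V,V'$ be indecomposable, with ranks $r,r'$ and slopes $\mu,\mu'$. If $\mu\neq\mu'$, then $\hom(V,V')=rr'\max(\mu'-\mu,0)$. If $\mu=\mu'$, then $\hom(V,V')=0$, except for one $V'$ of each possible rank, for which it equals $\min(r,r')$. In particular, a semistable bundle of degree zero acquires a section under only finitely many twists of degree zero.

\begin{lemma}
\begin{enumerate}
\item[(a)] A generic datum is non-resonant, and no diagonal cofactor of $T$ vanishes on any orbit $O_a$.
\item[(b)] For a generic datum, every $\cV_k$ is a sum of $N$ pairwise non-isomorphic line bundles of degree zero.
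\item[(c)] The non-resonant data for which some $\cV_k$ is not semistable lie in a countable union of locally closed analytic subsets of codimension at least two.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) There are countably many conditions, each failing on an analytic subset of the connected manifold $\cD$. It is therefore enough to satisfy them one at a time. Let $f=\sg(\kp-\gm/m)^m$. Choose $f_i\in\Theta_m(\gm-\xi_i+\xi_{i+1})$, with $i$ taken modulo $N$, such that $f_i(\gm/m)\neq0$. Put $T_{ii}=cf$, $T_{i,i+1}=f_i$, and let the other entries vanish. Then $\det T=c^Nf^N\pm\prod_if_i$, and the diagonal cofactors equal $(cf)^{N-1}$. For large $c$ the zeros of $\det T$ are simple and are close to $\gm/m$, but different from it. So, for a given integer $j$ and large enough $c$, we have $z_a+j\tau\not\doteq\gm/m$ for all $a$, and $z_a+j\tau\not\doteq z_b$ for $a\neq b$.

For (b) and (c) we count dimensions. The rule $\ell\mapsto\ell(\kp+\tau)T(\kp)$ defines a homomorphism $\cT:\tau^*\cV_k\to\cV_k\otimes\cM$. Here $\tau^*$ denotes translation, and $\cM$ is the line bundle of type $(m,\gm-d\tau)$. The zeros of $\det\cT$ are the points $z_a-k_a\tau$.

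Consider the stack of all pairs $(\cV,\cT)$ with $\cV$ of rank $N$ and degree zero, and with simple, labelled zeros of $\det\cT$. As usual, the dimension of a family of pairs is its number of parameters minus the dimension of the group of identifications. The passage from $\cV_0$ to $\cV_k$ makes sense for any pair: on $O_a$ one replaces the bundle by its image under the $k_a$-th iterate of $\cT$, and then one twists by a fixed line bundle of degree $d$. This uses only finitely many of the non-resonance conditions, works in families, and is undone by the same construction for $-k$. It is thus an isomorphism between open substacks. The data modulo gauge form an open substack of dimension $(N+N^2m)-N=N^2m$. Consequently a family of pairs of dimension $N^2m-\delta$ is reached only from data in codimension at least $\delta$.

Write $\cV=V_1\oplus\dots\oplus V_h$, with $V_i$ indecomposable of rank $r_i$ and slope $\mu_i$. Call $(i,j)$ \emph{special} if $\mu_j-\mu_i=m$ and $\hom(V_i\otimes\cM,\tau^*V_j)\neq0$. In that case each of $V_i,V_j$ determines the other. We divide the bundles into countably many strata, according to the ranks, the degrees, the special pairs and the dimensions of the spaces of homomorphisms. By Riemann--Roch and Serre duality, $\cT$ ranges over a space of dimension $N^2m+\hom(\cV\otimes\cM,\tau^*\cV)$, while $\operatorname{Aut}\cV$ has dimension $\hom(\cV,\cV)$. If the bundles of a stratum depend on $h'\leq h$ parameters, it follows that
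\begin{equation}\label{eq:codim}
\delta\geq\sum_{i,j}g_{ij}-h',\qquad g_{ij}=\hom(V_i,V_j)-\hom(V_i\otimes\cM,\tau^*V_j).
\end{equation}
If $\mu_j\leq\mu_i$, then $g_{ij}=\hom(V_i,V_j)\geq0$, and in particular $g_{ii}\geq1$. If $\mu_j>\mu_i$ and $(i,j)$ is not special, then $g_{ij}=r_ir_j\min(\mu_j-\mu_i,m)\geq1$. If $(i,j)$ is special, then $g_{ij}\geq r_ir_jm-\min(r_i,r_j)\geq0$. (For equal slopes we use $\min(r,r')$ only as an upper bound, except at slope zero. At a non-integral slope the exact value is $\min(r,r')$ divided by the denominator of the slope.)

Suppose that $\cV$ is semistable, so that all $\mu_i=0$ and $g_{ii}=r_i$. Then $\delta\geq1$ unless all $r_i=1$ and the $V_i$ are pairwise non-isomorphic. So (b) follows from (c).

Suppose that $\cV$ is not semistable. If $h\geq3$, there are at least two pairs with $\mu_j>\mu_i$. Each of two such pairs either has $g_{ij}\geq1$ or removes a parameter, and two different special pairs remove two parameters. Hence $\delta\geq2$.

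If $h=2$, let the degrees of $V_1,V_2$ be $-e,e$, with $e\geq1$, so that $r_1r_2(\mu_2-\mu_1)=Ne$. Then \eqref{eq:codim} gives
\[ \delta\geq\min(Ne,\,r_1r_2m)\qquad\text{or}\qquad\delta\geq1+r_1r_2m-\min(r_1,r_2), \]
in the non-special and the special case respectively. Both bounds are at least $2$ unless $r_1=r_2=m=1$. In that remaining case $\hom(\tau^*V_2,V_1\otimes\cM)=0$, so $\cT$ is triangular. Its diagonal entries are sections of $V_i\otimes\tau^*V_i^{-1}\otimes\cM$, and their zeros differ by $2e\tau$. This contradicts non-resonance, and (c) is proved.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} D. Arinkin and A. Borodin, \emph{$\tau$-function of discrete isomonodromy transformations and probability}, Compos. Math. \textbf{145} (2009), 747--772.
\bibitem{Atiyah} M.F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.
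\bibitem{BS} V.V. Bazhanov and S.M. Sergeev, \emph{Elliptic gamma-function and multi-spin solutions of the Yang--Baxter equation}, arXiv:1106.5874.
\bibitem{Bor} A. Borodin, \emph{Isomonodromy transformations of linear systems of difference equations}, Ann. of Math. \textbf{160} (2004), 1141--1182.
\bibitem{DNY} N. Delice, F.W. Nijhoff and S. Yoo-Kong, \emph{On elliptic Lax systems on the lattice and a compound theorem for hyperdeterminants}, J. Phys. A \textbf{48} (2015), 035206.
\bibitem{Frob} F.G. Frobenius, \emph{Ueber die elliptischen Functionen zweiter Art}, J. Reine Angew. Math. \textbf{93} (1882), 53--68.
\bibitem{Fuchs} R. Fuchs, \emph{Sur quelques \'equations diff\'erentielles lin\'eaires du second ordre}, C. R. Acad. Sci. Paris \textbf{141} (1905), 555--558.
\bibitem{Garnier} R. Garnier, \emph{Sur des \'equations diff\'erentielles du troisi\`eme ordre dont l'int\'egrale g\'en\'erale est uniforme et sur une classe d'\'equations nouvelles d'ordre sup\'erieur}, Ann. \'Ec. Norm. Sup. \textbf{29} (1912), 1--126.
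\bibitem{JS} M. Jimbo and H. Sakai, \emph{A $q$-analog of the sixth Painlev\'e equation}, Lett. Math. Phys. \textbf{38} (1996), 145--154.
\bibitem{Kels} A.P. Kels, \emph{Quasi-classical expansion of a hyperbolic solution to the star-star relation and multicomponent 5-point difference equations}, arXiv:2412.21096.
\bibitem{Krich} I.M. Krichever, \emph{Analytic theory of difference equations with rational and elliptic coefficients and the Riemann--Hilbert problem}, Russian Math. Surveys \textbf{59} (2004), no. 6; arXiv:math-ph/0407018.
\bibitem{ND} F.W. Nijhoff and N. Delice, \emph{On elliptic Lax pairs and isomonodromic deformation systems for elliptic lattice equations}, arXiv:1605.00829.
\bibitem{NTY} M. Noumi, S. Tsujimoto and Y. Yamada, \emph{Pad\'e interpolation for elliptic Painlev\'e equation}, Springer Proc. Math. Stat. \textbf{40} (2013), 463--482; arXiv:1204.0294.
\bibitem{Odes} A. Odesskii, \emph{Set-theoretical solutions to the Yang--Baxter relation from factorization of matrix polynomials and $\theta$-functions}, arXiv:math/0205051.
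\bibitem{OR} C.M. Ormerod and E.M. Rains, \emph{An elliptic Garnier system}, arXiv:1607.07831.
\bibitem{PNGR} V.G. Papageorgiou, F.W. Nijhoff, B. Grammaticos and A. Ramani, \emph{Isomonodromic deformation problems for discrete analogues of Painlev\'e equations}, Phys. Lett. A \textbf{164} (1992), 57--64.
\bibitem{Rains1} E.M. Rains, \emph{An isomonodromy interpretation of the hypergeometric solution of the elliptic Painlev\'e equation (and generalizations)}, SIGMA \textbf{7} (2011), 088.
\bibitem{Rains2} E.M. Rains, \emph{The (noncommutative) geometry of difference equations}, arXiv:2504.16187.
\bibitem{Sakai} H. Sakai, \emph{Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations}, Comm. Math. Phys. \textbf{220} (2001), 165--229.
\bibitem{Schles} L. Schlesinger, \emph{\"Uber eine Klasse von Differentialsystemen beliebiger Ordnung mit festen kritischen Punkten}, J. Reine Angew. Math. \textbf{141} (1912), 96--145.
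\bibitem{Yam1} Y. Yamada, \emph{A Lax formalism for the elliptic difference Painlev\'e equation}, SIGMA \textbf{5} (2009), 042.
\bibitem{Yam2} Y. Yamada, \emph{An elliptic Garnier system from interpolation}, arXiv:1706.05155.
\bibitem{ZZ} A. Zabrodin and A. Zotov, \emph{Field analogue of the Ruijsenaars--Schneider model}, arXiv:2107.01697.
\end{thebibliography}
\end{document}
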